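# Two solutions by minimizing twice: a short proof of the Mihăilescu–Rădulescu multiplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihăilescu and Rădulescu proved that a $p(x)$-Laplace type equation with right-hand side $\lambda(u^{\gamma-1}-u^{\beta-1})$ has two nontrivial nonnegative solutions for large $\lambda$. We give a short proof that uses no critical point theory. One solution minimizes the energy on the cone of nonnegative functions. The other minimizes it on the boundary of a basin of attraction of a convex minimization scheme. The proof needs neither uniform convexity, nor continuity of $p$, nor the restriction $p^+<\min\{N,Np^-/(N-p^-)\}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain. Let $p$ be a measurable function on $\Omega$ with infimum $p^-$ and supremum $p^+$, and assume throughout that
$$1<\beta<\gamma<p^-\le p^+<\infty .$$
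Let $E=W_0^{1,p(x)}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $|\nabla u|_{p(x)}$, where
$$|g|_{p(x)}=\inf\Big\{\mu>0:\int|g/\mu|^{p(x)}\le1\Big\}.$$
Integrals are over $\Omega$ unless otherwise indicated. Given $A(x,\xi)$ and $a=\nabla_\xi A$, consider the problem
$$-\operatorname{div}a(x,\nabla u)=\lambda(u^{\gamma-1}-u^{\beta-1})\ \text{ in }\Omega,\qquad u\ge 0,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
A *solution* is a function $u\in E$ with $u\ge0$ such that
$$\int a(x,\nabla u)\cdot\nabla\psi=\lambda\int(u^{\gamma-1}-u^{\beta-1})\psi\qquad\text{for all }\psi\in E.$$

### The known result

**Theorem A** (Mihăilescu–Rădulescu [6]). *Let $N\ge3$, let $\partial\Omega$ be smooth, and let $p$ be Hölder continuous with $p^+<\min\{N,Np^-/(N-p^-)\}$. Suppose that $a$ is continuous and that, for some $c_1,k>0$:*

- *(A1) $A(x,0)=0$;*
- *(A2) $|a(x,\xi)|\le c_1(1+|\xi|^{p(x)-1})$;*
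- *(A3) $(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge0$, with equality only if $\xi=\eta$;*
- *(A4) $A(x,\frac{\xi+\eta}2)\le\frac12A(x,\xi)+\frac12A(x,\eta)-k|\xi-\eta|^{p(x)}$;*
- *(A5) $|\xi|^{p(x)}\le a(x,\xi)\cdot\xi\le p(x)A(x,\xi)$.*

*Then there is $\lambda^\star>0$ such that (P) has two distinct nontrivial solutions for every $\lambda>\lambda^\star$.*

The proof in [6] follows Perera's argument for the $p$-Laplacian [8] and takes eight lemmas and three propositions. It minimizes the energy, truncates the nonlinearity at the minimizer, and applies the mountain pass theorem [1] to the truncated functional. Mihăilescu and Repovš [7] use the same scheme in Orlicz–Sobolev spaces.

The simplest earlier route I know is the routine shortening that omits the truncation and applies the mountain pass theorem to the energy itself. That route still needs $C^1$ regularity of the energy, the Palais–Smale condition, and the minimax theorem.

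### What is new

We remove all three ingredients, and prove a stronger statement.

**Theorem 1.** *Let $A:\Omega\times\mathbb R^N\to[0,\infty)$ be measurable in $x$, and convex and differentiable in $\xi$. Suppose that $A(x,0)=0$ and that, for some constant $L$,*
$$|\xi|^{p(x)}\le L\big(1+A(x,\xi)\big),\qquad A(x,\xi)\le L\big(1+|\xi|^{p(x)}\big). \tag{H}$$
*Then there is $\lambda^\star>0$ such that (P) has two distinct nontrivial solutions for every $\lambda>\lambda^\star$.*

Theorem 1 contains Theorem A. Indeed, (A3) gives convexity, (A5) gives $A\ge|\xi|^{p(x)}/p^+$, and (A1) and (A2) give $A\le c_1(|\xi|+|\xi|^{p(x)})$.

The table compares our proof with the shortened mountain pass proof.

| Task | Mountain pass proof | This proof |
|---|---|---|
| Differentiation | The energy is $C^1$ on $E$ | Derivative of a convex integral along a line |
| Compactness | Strong convergence of gradients along Palais–Smale sequences | Rellich's theorem |
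| Lowering the energy | Deformation lemma or Ekeland's principle, inside the minimax theorem | Young's inequality |
| Second solution | Minimax over paths | Minimum over a closed set |

**Credit for the ideas.** Critical points on the boundary of a basin of attraction of a descending *flow* appear in Liu and Sun [5]. Barutello and Terracini [2] use this idea for $C^2$ functionals on Hilbert spaces, and Li, Shi and Song [4] give related results for semiflows. The map $T$ below is one step of the difference-of-convex algorithm [9], and the function $H$ is the one underlying Toland's duality [10].

Our contribution is to replace the flow by this map, acting on $L^\gamma$. No flow has to be constructed, and the term $|u|^\beta$ supplies all the strict convexity that is needed. The same term yields an estimate near zero that imposes no further condition on $p^+$.

### Background used

We use basic functional analysis and the classical theory of $W_0^{1,s}$ for constant $s$: the Poincaré, Sobolev and Rellich theorems, and the chain rule for positive parts.

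About variable exponents we quote only two facts [3, Theorems 2.5 and 2.8, Corollary 2.7]. The space $L^{p(x)}=\{g:\int|g|^{p(x)}<\infty\}$ is a reflexive Banach space, and $L^{p^+}\subset L^{p(x)}\subset L^{p^-}$ continuously. Hence $E$ is reflexive, $W_0^{1,p^+}\subset E\subset W_0^{1,p^-}$, and $E$ embeds compactly in $L^\gamma$.

Also, $u\in E$ implies $u_+\in E$. To see this, take $\psi_n\in C_c^\infty(\Omega)$ with $\psi_n\to u$ in $E$. The functions $(\psi_n)_+\in W_0^{1,p^+}$ are bounded in $E$ and tend to $u_+$ in $L^\gamma$, so $u_+\in E$ by reflexivity.

## 2. Proof of Theorem 1

Write $\|\cdot\|$ for the norm of $L^\gamma(\Omega)$. Put $\gamma'=\gamma/(\gamma-1)$ and $K=\{v\in L^\gamma:v\ge0\}$. Topological terms refer to the $L^\gamma$ norm unless stated otherwise. Positive constants $c,C$ may depend on $\lambda$.

Define
$$\Phi(u)=\int\Big(\frac1\lambda A(x,\nabla u)+\frac1\beta|u|^\beta\Big)\quad\text{for }u\in E,\qquad \Phi=+\infty\ \text{ on }L^\gamma\setminus E.$$
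For $u\in L^\gamma$ and $v\in K$, put
$$I(u)=\Phi(u)-\frac1\gamma\|u\|^\gamma,\qquad H(u,v)=\Phi(u)-\int v^{\gamma-1}u+\frac1{\gamma'}\|v\|^\gamma .$$
The last two terms of $H$ are jointly continuous in $(u,v)$, since $v\mapsto v^{\gamma-1}$ is continuous from $K$ to $L^{\gamma'}$.

Since $\gamma>\beta$, a large multiple $\varphi$ of a nonnegative bump function satisfies $\int\varphi^\gamma/\gamma>\int\varphi^\beta/\beta$. So there is $\lambda^\star>0$ such that $I(\varphi)<0$ for all $\lambda>\lambda^\star$. Fix such a $\lambda$.

### Step 1. The functions $\Phi$, $I$ and $H(\cdot,v)$ have compact sublevel sets

A sublevel set of $\Phi$ is convex, bounded in $E$ by (H), and closed in $E$ by Fatou's lemma. It is therefore weakly compact in $E$, and so compact in $L^\gamma$. In particular, $\Phi$, $I$ and $H(\cdot,v)$ are lower semicontinuous.

By (H) and Poincaré's inequality,
$$\Phi(u)\ge c\|u\|^{p^-}-C. \tag{1}$$
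Since $p^->\gamma$, each sublevel set of $I$ or of $H(\cdot,v)$ is bounded. It is thus a closed subset of a sublevel set of $\Phi$, and hence compact.

### Step 2. A continuous map that lowers the energy

For $v\in K$, the function $H(\cdot,v)$ is strictly convex on $E$, because $\beta>1$. By Step 1 it has a unique minimizer $Tv\in E$. Since $H(u_+,v)\le H(u,v)$, we have $Tv\ge0$. Thus $T$ maps $K$ into $K\cap E$.

Young's inequality states that $t^{\gamma-1}s\le s^\gamma/\gamma+t^\gamma/\gamma'$ for $s,t\ge0$, with equality exactly when $s=t$. Hence
$$I(Tv)\le H(Tv,v)\le H(v,v)=I(v), \tag{2}$$
and the first inequality is strict unless $Tv=v$. Also, $H(Tv,v)\le H(0,v)$ and Hölder's inequality give
$$\Phi(Tv)\le\|v\|^{\gamma-1}\|Tv\|. \tag{3}$$

*The map $T$ is continuous.* Let $v_n\to v$. By (1) and (3), $\Phi(Tv_n)$ is bounded, so the $Tv_n$ lie in a compact set. Let $u$ be the limit of a subsequence. Passing to the limit in $H(Tv_n,v_n)\le H(Tv,v_n)$ gives $H(u,v)\le H(Tv,v)$, so $u=Tv$. Hence $Tv_n\to Tv$.

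*Fixed points of $T$ are solutions.* For $\psi\in E$, differentiate $t\mapsto H(Tv+t\psi,v)$ at its minimum $t=0$:
$$\frac1\lambda\int a(x,\nabla Tv)\cdot\nabla\psi+\int(Tv)^{\beta-1}\psi=\int v^{\gamma-1}\psi. \tag{4}$$
Dominated convergence applies here. By convexity, the difference quotients of the integrand for $0<|t|\le1$ lie between those for $t=\pm1$, which are integrable by (H). If $Tv=v$, then (4) says that $v$ solves (P).

### Step 3. A small invariant ball on which $I\ge0$

Choose $q>\gamma$ such that $W_0^{1,\gamma}$ embeds in $L^q$, and define $\delta>0$ by $(2\delta)^{\gamma-\beta}=1/(2\beta)$. Considering $t\le2\delta$ and $t>2\delta$ separately gives
$$t^\gamma\le\frac{t^\beta}{2\beta}+C(t-\delta)_+^q\qquad(t\ge0).$$
For $u\in K\cap E$ we have $(u-\delta)_+\in W_0^{1,\gamma}$. By (H) and the bound $|\{u>\delta\}|\le\delta^{-\beta}\int u^\beta$,
$$\int|\nabla(u-\delta)_+|^\gamma\le C\int_{\{u>\delta\}}\big(1+A(x,\nabla u)\big)\le C\,\Phi(u).$$
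These two estimates and Sobolev's inequality give
$$\|u\|^\gamma\le\tfrac12\Phi(u)+C\,\Phi(u)^{q/\gamma}.$$
Since $q>\gamma$, there is $r>0$ such that $\|u\|^\gamma\le\Phi(u)$ whenever $\Phi(u)\le r^\gamma$. Consequently
$$\Phi(u)\ge\|u\|^\gamma\qquad\text{for all }u\in K\text{ with }\|u\|\le r. \tag{5}$$

Let $B=\{v\in K:\|v\|<r\}$. By (5), $I\ge0$ on $B$. Moreover, $T(B)\subset B$. Otherwise some $v\in B$ has $\theta:=r/\|Tv\|\le1$, and then (5), convexity and (3) give the contradiction
$$r^\gamma\le\Phi(\theta\,Tv)\le\theta\,\Phi(Tv)\le r\|v\|^{\gamma-1}<r^\gamma .$$

### Step 4. Minimize twice

Let $F\subset K$ be nonempty and closed, with $T(F)\subset F$. The function $I$ is finite on $T(F)$, so by Step 1 it attains a finite minimum on $F$, at some point $u$. Then $I(Tu)\ge I(u)$, and (2) forces $Tu=u$. So **$I$ has a minimizer on every such $F$, and that minimizer is a solution.**

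Taking $F=K$ gives a solution $u_1$ with $I(u_1)\le I(\varphi)<0$. In particular, $u_1\ne0$.

For the second solution, let
$$V=\{v\in K:\ T^nv\in B\text{ for some }n\ge0\},\qquad S=\overline V\setminus V.$$
The set $V$ contains $0$, and it is open in $K$ because $T$ is continuous. By (2) and Step 3, $I\ge0$ on $V$, so $\varphi\notin V$. Since $K$ is connected, the closed set $S$ is nonempty.

From $T(B)\subset B$ we get $T(V)\subset V$, and hence $T(\overline V)\subset\overline V$. Also, $Tv\in V$ implies $v\in V$. Therefore $T(S)\subset S$. Taking $F=S$ gives a solution $u_2\in S$, and $u_2\neq0$ because $0\in V$.

Finally, every $v\in V$ satisfies
$$H(u_2,v)\ge H(Tv,v)\ge I(Tv)\ge0 .$$
Letting $v\to u_2$ within $V$ gives $I(u_2)=H(u_2,u_2)\ge0>I(u_1)$. Hence $u_2\ne u_1$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Complements

The proof in [6] also yields two facts that are not part of Theorem A: the solutions are ordered, and the second has strictly positive energy. Our construction gives both.

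**Proposition 2.** *In Theorem 1 the solutions can be chosen so that $u_2\le u_1$ and $I(u_1)<0<I(u_2)$.*

*Proof.* Let $Q=\{v\in K:v\le u_1\}$. For $v\in Q$, subtract equation (4) for $u_1=Tu_1$ from equation (4) for $v$, and take $\psi=(Tv-u_1)_+$. Since $A(x,\cdot)$ is convex, $a(x,\cdot)$ is monotone, and we obtain
$$\int\big((Tv)^{\beta-1}-u_1^{\beta-1}\big)(Tv-u_1)_+\le0 .$$
Thus $T(Q)\subset Q$. The segment from $0\in V$ to $u_1\notin V$ meets $S$, so $S\cap Q$ is nonempty. Step 4 with $F=S\cap Q$ gives a solution $u_2\in S$ with $u_2\le u_1$.

For the energy, put $J(v)=H(Tv,v)$. By (2), $J(Tv)\le I(Tv)\le J(v)$. If $z\in K$ and $Tz\in B$, then (5) and Hölder's inequality give
$$J(z)\ge\min_{s\ge0}\Big(s^\gamma-\|z\|^{\gamma-1}s+\frac{\|z\|^\gamma}{\gamma'}\Big)=\kappa\|z\|^\gamma,\qquad \kappa=\frac{1-\gamma^{-1/(\gamma-1)}}{\gamma'}>0 .$$
Given $v\in V$, apply this to $z=T^nv$, where $n\ge0$ is least with $T^{n+1}v\in B$. Either $z=v$ or $\|z\|\ge r$. Hence
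$$H(u_2,v)\ge J(v)\ge J(z)\ge\kappa\min\{\|v\|,r\}^\gamma .$$
Let $v\to u_2$ within $V$. Since $u_2\notin B$, we get $I(u_2)\ge\kappa r^\gamma>0$. ∎

**Remark.** The Palais–Smale condition is not implicit in our argument, since it can fail under the hypotheses of Theorem 1. Take $p$ constant and $A(\xi)=(|\xi|-1)_+^p$. Let $w_n=n^{-1}\psi\sin(nx_1)$, where $0\ne\psi\in C_c^\infty(\Omega)$ and $|\psi|\le\frac12$. Then $w_n\to0$ uniformly and $|\nabla w_n|\le1$ for large $n$. So $I(w_n)\to0$ and $I'(w_n)\to0$ in $E^*$, but no subsequence of $(w_n)$ converges in $E$.

## References

1. A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, *J. Funct. Anal.* 14 (1973), 349–381.
2. V. Barutello and S. Terracini, A bisection algorithm for the numerical mountain pass, *NoDEA* 14 (2007); arXiv:math/0410284.
3. O. Kováčik and J. Rákosník, On spaces $L^{p(x)}$ and $W^{k,p(x)}$, *Czechoslovak Math. J.* 41 (1991), 592–618.
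4. D. Li, G. Shi and X. Song, A linking theory for dynamical systems with applications to PDEs, arXiv:1312.1868.
5. Z. Liu and J. Sun, Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations, *J. Differential Equations* 172 (2001), 257–299.
6. M. Mihăilescu and V. Rădulescu, A multiplicity result for a nonlinear degenerate problem arising in the theory of electrorheological fluids, *Proc. R. Soc. A* 462 (2006), 2625–2641; arXiv:math/0607553.
7. M. Mihăilescu and D. Repovš, Multiple solutions for a nonlinear and non-homogeneous problem in Orlicz–Sobolev spaces, *Appl. Math. Comput.* 217 (2011); arXiv:1603.05042.
8. K. Perera, Multiple positive solutions for a class of quasilinear elliptic boundary-value problems, *Electron. J. Differential Equations* 2003, No. 07, 1–5.
9. Pham Dinh Tao and Le Thi Hoai An, Convex analysis approach to d.c. programming: theory, algorithms and applications, *Acta Math. Vietnam.* 22 (1997), 289–355.
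10. J. F. Toland, A duality principle for non-convex optimisation and the calculus of variations, *Arch. Rational Mech. Anal.* 71 (1979), 41–61.
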